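# Sum Capacity of the K-Receiver MISO Broadcast Channel with Finite Rate Feedback: A Harmonic Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-receiver Multiple-Input-Single-Output Broadcast Channel (MISO BC) with i.i.d. Rayleigh fading and finite rate feedback, optimizing over all channel quantizers and all codes. Let $P$ be the Signal-to-Noise-Ratio (SNR) and $H_K=1+\frac12+\dots+\frac1K$. If each receiver feeds back $B\le\frac{\log P}{K-1}$ bits per channel use, we show that the sum capacity is
$$\log P+\left(H_K-\tfrac12\right)B$$
to within a constant multiple of $\log\log P$, for every number $M\ge2$ of transmit antennas. If the receivers take turns using $B_1\ge\dots\ge B_K$ bits, the gain over $\log P$ is $\frac{B_1}{2}+\frac{B_2}{2}+\frac{B_3}{3}+\dots+\frac{B_K}{K}$ in the corresponding range. A layered space-time rate-splitting scheme attains these rates with two antennas. The converse combines a Fourier packing estimate with a count of records in a random ordering of the receivers. For $M=2$ and equal feedback lengths, the stated range cannot be enlarged.

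## I. Introduction

A multi-antenna transmitter can serve several receivers at once only to the extent that it knows their channels. In frequency-division systems, this channel state information at the transmitter (CSIT) arrives over feedback links of finite rate. The basic question is how much sum rate each feedback bit can buy.

Most answers fix both the quantizer and the transmission scheme. Jindal [2] analyzed Zero-Forcing Beamforming (ZFBF) with Random Vector Quantization (RVQ), whose sum rate saturates when $B$ is fixed. Rate-Splitting (RS) avoids the saturation by adding a common message [3]. When the CSIT quality alternates between two receivers, a further common message can be repeated over two channel uses [4], [5]. Hao, Wu and Clerckx [1] called these schemes RS-S and RS-ST, and bounded their two-receiver sum rates under RVQ. In their analysis, one more feedback bit per receiver is worth $\frac1{M-1}$ bps/Hz. Such results leave open whether another quantizer or another code would do better.

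Converse results mainly concern Degrees-of-Freedom (DoF). The CSIT accuracy needed for full DoF was studied in [6]. Davoodi and Jafar [7] proved the sum DoF bound $1+\alpha_2+\dots+\alpha_K$, where $\alpha_k$ measures the peak of the conditional density of the channel coefficients of receiver $k$. This settles the two-receiver DoF with limited feedback. Extensions and related bounds in terms of quality exponents appear in [8]–[10].

For $K\ge3$, however, quality exponents do not determine the value of a bit. A quantizer with $\beta\log P$ bits may spend all of them on one coefficient, so the bound of [7] leaves room for $1+(K-1)\beta$ DoF. In contrast, RS-S with RVQ gives at most $1+\beta$. A related difficulty arises when $K>M$. This overloaded case was solved in [11] when only $M$ receivers provide CSIT, and is described as open in general in [12].

In this paper we close the gap for $\beta\le\frac1{K-1}$. Table I summarizes the results.

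**Table I. Main results, up to $O_{M,K}(\log\log P)$.**

| Feedback lengths | Sum capacity minus $\log P$ | Range |
|---|---|---|
| Equal to $B$ | $(H_K-\frac12)B$ | $(K-1)B\le\log P$ |
| Alternating, $B_1\ge\dots\ge B_K$ | $\frac{B_1}2+\sum_{i=2}^K\frac{B_i}i$ | $B_1+\sum_{i=3}^KB_i\le\log P$ |

The contributions are the following.

- We prove that the expressions in Table I are upper-bounds for every $M$, all feedback lengths, all quantizers and all codes. No assumption is made on the shape of the quantization regions.
- We attain them, in the ranges shown, with a layered version of RS-ST, called RS-LST. It applies RVQ to only two antennas.
- For $M=2$ and equal lengths, we show that the resulting DoF formula holds if and only if $\beta\le\frac1{K-1}$.

For $K=2$, the DoF statements agree with the earlier work above. For $K\ge3$, both the converse and the matching rates are new to our knowledge. The Fourier estimate adapts the method of Falconer's exceptional-set theorem for projections [14], in a form close to the high–low arguments of, e.g., [15]. The probability $1/i$ of a record is classical [16].

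Section II defines the model and the scheme. Sections III and IV treat equal and alternating feedback qualities. Section V compares the results with conventional schemes, and Section VI concludes. Proofs are in the Appendix.

*Notations:* Logarithms are to base 2, $a^+=\max(a,0)$, and $(\cdot)^{\mathsf H}$ is the conjugate transpose. The constant in $O(\cdot)$ is absolute, while that in $O_{M,K}(\cdot)$ may depend on $M$ and $K$. For integer vectors, inequalities, minima and maxima are componentwise, and $|\xi|=\sum_l\xi_l$. The Fourier transform on $\mathbb C$ is $\hat\psi(\omega)=\int\psi(y)e^{-\mathrm i\,\mathrm{Re}(\omega^*y)}dy$.

## II. System Model

A transmitter with $M\ge2$ antennas serves $K\ge2$ single-antenna receivers. In channel use $l$, receiver $k$ observes
$$y_{kl}=\mathbf h_{kl}^{\mathsf H}\mathbf x_l+\epsilon_{kl},\tag{1}$$
where the channels $\mathbf h_{kl}\sim\mathcal{CN}(0,\mathbf I_M)$ and noises $\epsilon_{kl}\sim\mathcal{CN}(0,1)$ are all independent. A code of length $n$ satisfies $\mathbb E\sum_l\|\mathbf x_l\|^2\le nP$. We assume $P\ge4$. All terminals share a random variable $U$ that is independent of the messages, channels and noises.

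### A. Finite Rate Feedback

Receiver $k$ reports
$$F_{kl}=Q_{kl}(\mathbf h_{kl})\in\{1,\dots,2^{B_{kl}}\}.$$
The quantizer $Q_{kl}$ is an arbitrary measurable map. It may depend on $U$ and on all earlier feedback words, ordered first by $l$ and then by $k$. This includes RVQ, optimized codebooks, antenna selection and magnitude feedback.

Fix integers $B_1\ge\dots\ge B_K\ge0$. Each channel use has a *type* $\sigma$, which is a permutation of the receivers, and the $K!$ types occur in rotation. In a use of type $\sigma$, receiver $\sigma(i)$ is in *position* $i$ and feeds back $B_i$ bits. If all $B_i$ equal $B$, the types are only labels and we have the usual model. For $K=2$ we recover the two scenarios of [1].

The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_1,\dots,R_K$. The encoder knows the messages, $U$ and all feedback words. Each decoder knows its own outputs, $U$ and all channel vectors. The *sum capacity* $C$ is the supremum of $\sum_kR_k$ achievable with vanishing error probability, over all quantizers and codes. The converse allows the encoder to use the feedback noncausally, whereas the scheme uses only the current feedback.

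We write
$$\Gamma=\frac{B_1}2+\sum_{i=2}^K\frac{B_i}i,\qquad \Lambda=B_1+\sum_{i=3}^KB_i.\tag{2}$$

### B. Rate-Splitting with Layered Space-Time Design

Suppose $\Lambda\le\log P$. Each receiver applies RVQ to the first two entries of its channel, with independent codebooks across receivers and channel uses. Let $\mathbf q_i$ be a unit vector, supported on these two antennas, that is orthogonal to the codeword reported from position $i$.

In $\mathbb C^2$, the squared sine of the angle to an isotropic vector is uniform on $[0,1]$. The minimum of $2^{B_i}$ such variables has mean $1/(2^{B_i}+1)$, so
$$\mathbb E|\mathbf h_{\sigma(i)}^{\mathsf H}\mathbf q_i|^2=\frac2{2^{B_i}+1}\le2^{1-B_i}.\tag{3}$$

Set $\lambda_1=B_2$, $\lambda_2=B_1$, and $\lambda_j=\lambda_{j-1}+B_j$ for $j\ge3$. Then $\lambda_1\le\dots\le\lambda_K=\Lambda$. Let $P_j=2^{\lambda_j}$ and $\mathbf e=(1,0,\dots,0)^{\mathsf T}$. The transmitted signal is
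$$\mathbf x=\frac1{\sqrt{2K}}\Big[\sqrt P\,\mathbf e\,c_0+\sum_{j=2}^K\sqrt{P_j}\,\mathbf e\,a_j+\sum_{j=3}^K\sqrt{P_j}\,\mathbf q_jc_j+\sqrt{P_1}\,\mathbf q_2u_1+\sqrt{P_2}\,\mathbf q_1u_2\Big].\tag{4}$$
Its $2K$ streams come from independent unit-power Gaussian codebooks, so the power constraint holds. A codeword spans all channel uses of one type.

The streams $c_0,c_j,u_1,u_2$ carry fresh messages in every type. The streams $a_j$ are repeated. Two types belong to the same *$j$-class* if they differ by a cyclic shift of their first $j$ positions. Each $j$-class has $j$ types, and the same codeword $a_j$ is sent in all of them.

**Table II. Streams of RS-LST.**

| Stream | Recovered by positions | Nominal rate | Types per codeword |
|---|---|---|---|
| $c_0$ | all | $\log P-\Lambda$ | 1 |
| $a_j$, $j\ge2$ | $1,\dots,j$ | $\lambda_j-\lambda_{j-1}$ | $j$ |
| $c_j$, $j\ge3$ | $1,\dots,j-1$ | $B_j$ | 1 |
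| $u_1$ | 1 | $B_2$ | 1 |
| $u_2$ | 2 | $B_1$ | 1 |

*Decoding:* Undecoded streams are treated as noise. Every receiver first decodes and removes $c_0$. Then, for $j=K,K-1,\dots,3$, the following two steps are carried out in all types.

1. The receiver in position $j$ decodes $a_j$. By (3), the stream $c_j$ reaches it only at the power level $P_{j-1}$.
2. A receiver in a position $i<j$ occupies position $j$ in another type of the same $j$-class, so it now knows $a_j$. It removes $a_j$, and then decodes and removes $c_j$.

Before stage $j$, all receivers in positions $1,\dots,j$ have removed the streams $a_i,c_i$ with $i>j$, so the steps are well defined. Finally, position 1 decodes $a_2$ and then $u_1$. Position 2 knows $a_2$ from the other type of its 2-class, removes it, and decodes $u_2$.

*Connection with [1], [4], [5]:* For $K=2$, this is RS-ST with a different choice of common precoders and constant power factors. It reduces to RS-S when $B_1=B_2$. Each further layer repeats the space-time idea for a larger group of receivers. Stacking receivers in the power domain appears in [11], and messages common to groups of increasing size appear in [13] for delayed CSIT.

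## III. Sum Capacity with Equal Feedback Qualities

We begin with the two lemmas on which all our upper-bounds rest.

### A. Preliminary Calculations

Let $L=\lceil\frac12\log P\rceil$, and let $\phi(y)=\pi^{-1}e^{-|y|^2}$ be the noise density. The first lemma splits $\phi$ by scale.

**Lemma 1.** There are an absolute constant $A\ge1$ and real functions $\psi_0,\dots,\psi_L$ on $\mathbb C$ such that $\phi=\sum_j\psi_j$ and

1. $\int\psi_j^2\le A4^{-j}$;
2. $\int|\psi_j(y)|(1+4^{-j}|y|^2)^2dy\le A$;
3. $\hat\psi_j(\omega)=0$ whenever $j<L$ and $|\omega|\le2^{-j}$.

*Proof:* see Appendix A. $\square$

Identify $\mathbb C^M$ with $\mathbb R^{2M}$. A *$j$-cell* is a cube $2^j(\mathbf m+[0,1)^{2M})$ with $\mathbf m\in\mathbb Z^{2M}$. These partitions are nested. A *profile* is a vector $\xi\in\{0,\dots,L\}^n$, and a *$\xi$-box* is a product of one $\xi_l$-cell for each channel use $l$.

Consider one receiver with independent channels $\mathbf h=(\mathbf h_1,\dots,\mathbf h_n)$. Suppose that the law of $\mathbf h_l$ is at most $2^{b_l}$ times the measure $\mathcal{CN}(0,\mathbf I_M)$, and put $g_l=\mathbb E(1+\|\mathbf h_l\|^2)$. This will be the situation after conditioning on the feedback.

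A decoder is a family of functions $D_w(\mathbf h,y)\ge0$ with $\sum_wD_w\le1$. For a profile $\xi$ and an input sequence $\mathbf x$, define
$$\Psi^\xi_{\mathbf x}(\mathbf h,y)=\prod_{l=1}^n\psi_{\xi_l}(y_l-\mathbf h_l^{\mathsf H}\mathbf x_l),\qquad \langle F,G\rangle=\mathbb E\int_{\mathbb C^n}FG\,dy.$$
The probability of decoding $w$ when $\mathbf x$ is sent equals $\sum_\xi\langle D_w,\Psi^\xi_{\mathbf x}\rangle$. If this probability is at least $\frac12$, then some profile satisfies
$$\langle D_w,\Psi^\xi_{\mathbf x}\rangle\ge\eta,\qquad \eta=\tfrac12(L+1)^{-n}.\tag{5}$$
When (5) holds, we say that $(w,\mathbf x)$ is *detected at $\xi$*.

**Lemma 2 (Packing).** Let $\xi\le\zeta$ be profiles, and let $\mathcal J\subseteq\{l:\xi_l<L\}$. Suppose that the pairs $(w^1,\mathbf x^1),\dots,(w^N,\mathbf x^N)$ are detected at $\xi$, and that all $\mathbf x^i$ lie in one $\zeta$-box. Suppose also that, whenever $i\ne i'$ and $w^i=w^{i'}$, the vectors $\mathbf x^i_l$ and $\mathbf x^{i'}_l$ lie in different $\xi_l$-cells for some $l\in\mathcal J$. Then
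$$\log N\le2(|\zeta|-|\xi|)+\sum_{l\in\mathcal J}b_l+\sum_{l=1}^n\log g_l+3n\log(L+1)+O(Mn).\tag{6}$$

*Proof:* see Appendix B. $\square$

Lemma 2 counts messages together with cells of the whole $M$-dimensional input, at the cost of a single receive dimension plus the feedback. The feedback term is charged only in the channel uses where those cells are counted.

### B. Sum Capacity

**Theorem 1.** Suppose that every receiver feeds back $B$ bits per channel use and that $(K-1)B\le\log P$. For all $M,K\ge2$,
$$-2K\log(12K)\le C-\log P-\left(H_K-\tfrac12\right)B\le4K\log\log P+O(KM).\tag{7}$$
The upper-bound holds for every $B$.

*Proof:* Apply Propositions 2 and 3 below, with $\Gamma=(H_K-\frac12)B$ and $\Lambda=(K-1)B$. $\square$

**Remark 1 (Origin of the harmonic number).** The converse assigns to each receiver, in each channel use, a resolution at which it detects its message. It then reveals the messages in a random order, along with increasingly fine descriptions of the input. A receiver's feedback is charged only if it refines the description available so far. For the receiver with the $i$-th finest resolution, this has probability at most $1/i$. The two finest receivers can share one description, which reduces the first weight from $1$ to $\frac12$.

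### C. The Optimal Scaling Law of $B$

Let $B=\lfloor\beta\log P\rfloor$ and $d(\beta)=\limsup_{P\to\infty}C/\log P$. Theorem 1 gives
$$d(\beta)=1+\left(H_K-\tfrac12\right)\beta,\qquad0\le\beta\le\frac1{K-1}.\tag{8}$$
Thus, for any target sum DoF $d$ covered by (8), it is necessary and sufficient that
$$\beta\ge\frac{d-1}{H_K-\frac12}.$$

With two antennas, the restriction on $\beta$ in (8) is essential.

**Proposition 1.** For $M=2$ and every $\beta\ge0$,
$$d(\beta)\le1+\left(H_K-\tfrac12\right)\beta-\frac1{K^2}\Big(\beta-\frac1{K-1}\Big)^+.$$

*Proof:* see Appendix E. $\square$

**Remark 2 (Overloaded systems).** For $M=2$, RS-LST uses ordinary RVQ. Hence (8) is also the exact sum DoF of the two-antenna BC with RVQ feedback and any number of receivers.

## IV. Sum Capacity with Alternating Feedback Qualities

We now allow arbitrary lengths $B_1\ge\dots\ge B_K$, with $\Gamma$ and $\Lambda$ as in (2).

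**Proposition 2.** If $\Lambda\le\log P$, then RS-LST achieves a sum rate of at least $\log P+\Gamma-2K\log(12K)$.

*Proof:* see Appendix C. $\square$

**Proposition 3.** For all $M,K\ge2$ and all feedback lengths,
$$C\le\log P+\Gamma+4K\log\log P+O(KM).$$

*Proof:* see Appendix D. $\square$

Together they give the general result.

**Theorem 2.** If $B_1+\sum_{i=3}^KB_i\le\log P$, then for every $M\ge2$,
$$C=\log P+\frac{B_1}2+\sum_{i=2}^K\frac{B_i}i+O_{M,K}(\log\log P).$$

**Remark 3 (Value of each feedback link).** In this range, a bit on the $i$-th best link of a channel use is worth $1/\max(i,2)$ bps/Hz. Antennas beyond the second change the sum capacity by at most $O_{M,K}(\log\log P)$. In both two-receiver scenarios of [1], rate-splitting is therefore optimal to this accuracy among all quantizers and codes, provided that RVQ is confined to two antennas.

## V. Performance Comparison

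We compare schemes through the gain per feedback bit, $(d-1)/\beta$, for $0<\beta\le\frac1{K-1}$. Single-user transmission has gain zero.

RVQ on $m$ antennas gives the CSIT quality $\alpha=\beta/(m-1)$ [2]. With $k\le m$ receivers, RS-S then achieves $1+(k-1)\alpha$ DoF [9]. Its gain is $\frac{k-1}{m-1}$, which is at most one for every choice of $m$ and $k$.

**Table III. Gain per feedback bit per receiver.**

| $K$ | 2 | 3 | 4 | 8 | 16 | 64 |
|---|---|---|---|---|---|---|
| RS-S with RVQ, best $m$ and $k$ | 1 | 1 | 1 | 1 | 1 | 1 |
| Optimum, $H_K-\frac12$ | 1 | 1.33 | 1.58 | 2.22 | 2.88 | 4.24 |
| Allowed by the bound of [7] | 1 | 2 | 3 | 7 | 15 | 63 |

In RS-S, all private streams share one power level. Each receiver must protect itself against $k-1$ of them, which divides its feedback by $k-1$. In RS-LST, a receiver needs protection against only one stream in each channel use, and it spends all of its bits on that stream.

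These are high-SNR comparisons. The error terms in (7) are small relative to the gain when $B\gg\log\log P$, with $M$ and $K$ fixed.

## VI. Conclusion

We have determined the sum capacity of the $K$-receiver MISO BC with finite rate feedback, over all quantizers and codes, to within $O_{M,K}(\log\log P)$ whenever $\Lambda\le\log P$. With equal feedback lengths, one bit per receiver is worth $H_K-\frac12$ bps/Hz, and layered space-time rate-splitting on two antennas attains this value.

The results do not determine the capacity for longer feedback, or the coefficient of the $\log\log P$ term. The converse also relies on fading that is independent across channel uses, and does not cover longer coherence times.

## Appendix

### A. Proof of Lemma 1

Fix a real Schwartz function $\theta$ on $\mathbb C$ with $\hat\theta=1$ on the unit disc. Put $\theta_j(y)=4^{-j}\theta(2^{-j}y)$, so that $\hat\theta_j=1$ for $|\omega|\le2^{-j}$. Define
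$$\psi_0=\phi-\phi*\theta_0,\qquad\psi_j=\phi*(\theta_{j-1}-\theta_j)\quad(0<j<L),\qquad\psi_L=\phi*\theta_{L-1}.$$
The sum telescopes to $\phi$, and property 3 is immediate. Property 1 follows from $\|\phi*\theta_i\|_2\le\|\theta_i\|_2=2^{-i}\|\theta\|_2$.

For property 2, use
$$1+|a+b|^2\le2(1+|a|^2)(1+|b|^2).\tag{9}$$
For $0\le i\le j$, it gives
$$\int|\phi*\theta_i|\,(1+4^{-j}|y|^2)^2dy\le4\int\phi\,(1+|y|^2)^2dy\int|\theta|\,(1+|y|^2)^2dy,$$
which is an absolute constant. The term $\phi$ in $\psi_0$ also contributes only a constant. $\square$

### B. Proof of Lemma 2

Write $\Psi_i=\Psi^\xi_{\mathbf x^i}$, and let $\|\cdot\|$ applied to a function denote the norm of $\langle\cdot,\cdot\rangle$.

*Step 1: Localizing the output.* Put
$$v_l=4^{\zeta_l}(1+\|\mathbf h_l\|^2),\qquad\rho(\mathbf h,y)=\prod_l\Big(1+\frac{|y_l-\mathbf h_l^{\mathsf H}\mathbf x^1_l|^2}{v_l}\Big)^2.$$
Since $\mathbf x^i$ and $\mathbf x^1$ share a $\zeta$-box, we have $|\mathbf h_l^{\mathsf H}(\mathbf x^i_l-\mathbf x^1_l)|^2\le2Mv_l$. Also $v_l\ge4^{\xi_l}$. By (9),
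$$1+\frac{|y_l-\mathbf h_l^{\mathsf H}\mathbf x^1_l|^2}{v_l}\le6M\big(1+4^{-\xi_l}|y_l-\mathbf h_l^{\mathsf H}\mathbf x^i_l|^2\big).$$
Property 2 of Lemma 1 now gives $\int|\Psi_i|\rho\,dy\le(36M^2A)^n$ for every $\mathbf h$.

Let $T=\frac2\eta(36M^2A)^n$ and $\Omega=\{(\mathbf h,y):\rho\le T\}$. The complement of $\Omega$ contributes at most $\eta/2$ to (5), so
$$\langle D_{w^i}1_\Omega,\Psi_i\rangle\ge\eta/2.\tag{10}$$
Because $\int_{\mathbb C}(1+|y|^2/v)^{-2}dy=\pi v$,
$$\|1_\Omega\|^2\le T\,\mathbb E\int\rho^{-1}dy=T\pi^n4^{|\zeta|}\prod_lg_l.\tag{11}$$

Set $G_w=\sum_{i:w^i=w}\Psi_i$. Sum (10) over $i$ and apply the Cauchy–Schwarz inequality. Since $\sum_wD_w^2\le1$, we obtain
$$(N\eta/2)^2\le\|1_\Omega\|^2\sum_w\|G_w\|^2.\tag{12}$$

*Step 2: Almost orthogonality.* For $\tilde{\mathbf h}\sim\mathcal{CN}(0,\mathbf I_M)$ and $\mathbf d\in\mathbb C^M$, Plancherel's theorem gives
$$\kappa_j(\mathbf d):=\mathbb E\int\psi_j(y)\psi_j(y+\tilde{\mathbf h}^{\mathsf H}\mathbf d)\,dy=\frac1{4\pi^2}\int|\hat\psi_j(\omega)|^2e^{-|\omega|^2\|\mathbf d\|^2/4}d\omega.$$
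By properties 1 and 3 of Lemma 1, for $j<L$,
$$0\le\kappa_j(\mathbf d)\le A4^{-j}\exp\big(-\|\mathbf d\|^2/4^{j+1}\big).\tag{13}$$

Fix $w$, and let $i,i'$ range over the pairs with message $w$. Define the symmetric nonnegative matrix
$$S_{ii'}=\prod_{l\in\mathcal J}\kappa_{\xi_l}(\mathbf x^i_l-\mathbf x^{i'}_l).$$
By hypothesis, these inputs occupy distinct tuples of cells on $\mathcal J$. If the indices of two $j$-cells differ by $m$ in one real coordinate, their points are at distance at least $2^j(|m|-1)^+$ in that coordinate. Moreover,
$$\sum_{m\in\mathbb Z}e^{-((|m|-1)^+)^2/4}\le3+2\sqrt\pi<7.$$
Hence, by (13), every row sum of $S$ is at most
$$s=7^{2Mn}\prod_{l\in\mathcal J}A4^{-\xi_l}.$$

Now fix $(\mathbf h_l,y_l)$ for all $l\notin\mathcal J$. The corresponding factors of $\Psi_i$ multiply to a real number $t_i$. Integrate $G_w^2$ over the remaining variables. The integrand is nonnegative, so we may replace the law of each $\mathbf h_l$, $l\in\mathcal J$, by $2^{b_l}$ times the Gaussian law. With $b=\sum_{l\in\mathcal J}b_l$, the integral is at most
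$$2^b\sum_{i,i'}t_it_{i'}S_{ii'}\le2^bs\sum_it_i^2.$$
Next integrate over the variables with $l\notin\mathcal J$, under their actual laws. By property 1, each $t_i^2$ integrates to at most $\prod_{l\notin\mathcal J}A4^{-\xi_l}$. Summing over $w$ yields
$$\sum_w\|G_w\|^2\le N\,2^b\,(7^{2M}A)^n\,4^{-|\xi|}.\tag{14}$$

*Step 3: Combining the bounds.* Substituting (11) and (14) into (12) gives
$$N\le64\,(L+1)^{3n}\,(36\pi M^2A^27^{2M})^n\,2^b\,4^{|\zeta|-|\xi|}\prod_lg_l,$$
which is (6). $\square$

### C. Proof of Proposition 2

Consider one decoding step, with all previously decoded streams correctly removed. Under Gaussian random coding, it is a point-to-point i.i.d. fading channel with Gaussian interference and receiver channel knowledge. Any rate below $\mathbb E\log(1+\mathrm{SINR})$ is therefore achievable.

In every step, the desired stream has a power $2^a/(2K)$ and a unit precoder independent of the decoding receiver's channel. Its channel gain is thus a unit exponential variable, whose logarithm has mean greater than $-1$. By (3), each remaining stream has mean received power at most $2\cdot2^b/(2K)$, with $a$ and $b$ as follows.

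| Step | $a$ | $b$ | Stream attenuated by (3) |
|---|---|---|---|
| $c_0$, any position | $\log P$ | $\Lambda$ | none needed |
| $a_j$, position $j\ge3$ | $\lambda_j$ | $\lambda_{j-1}$ | $c_j$ |
| $c_j$, positions $1,\dots,j-1$ | $\lambda_j$ | $\lambda_{j-1}$ | none needed |
| $a_2$, position 1 | $B_1$ | $B_2$ | $u_2$ |
| $u_1$, position 1 | $B_2$ | 0 | $u_2$ |
| $u_2$, position 2 | $B_1$ | 0 | $u_1$ |

There are fewer than $2K$ interfering streams and $b\ge0$, so the mean interference-plus-noise power is at most $3\cdot2^b$. Jensen's inequality gives
$$\mathbb E\log(1+\mathrm{SINR})>a-\log(2K)-1-\log(3\cdot2^b)=a-b-\log(12K).$$

Give each stream its nominal rate minus $\log(12K)$, or rate zero if this is negative. A stream of rate zero is a known sequence and can be removed. There are finitely many decoding steps, so the total error probability vanishes. Assign the bits of each codeword to the message of one receiver that recovers it.

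A codeword $a_j$ occupies $j$ types. The nominal rates per channel use therefore add up to
$$(\log P-\Lambda)+\sum_{j=3}^KB_j+B_1+B_2+\frac{B_1-B_2}2+\sum_{j=3}^K\frac{B_j}j=\log P+\Gamma.$$
The $2K$ streams lose at most $2K\log(12K)$ in total. $\square$

### D. Proof of Proposition 3

Take any quantizers and any code of length $n$ whose probability of an error at some receiver is at most $1/16$.

*Step 1: Fixing the feedback.* Given $U$, each value of the full feedback sequence $F$ corresponds to an event of the form $\bigcap_{k,l}\{\mathbf h_{kl}\in\mathcal G_{kl}\}$. Here $\mathcal G_{kl}$ is the reported region of the quantizer selected by $U$ and the earlier feedback words.

Given $(U,F)$, the channels are therefore independent, and $\mathbf h_{kl}$ is Gaussian conditioned on $\mathcal G_{kl}$. Let $2^{-b_{kl}}$ be the Gaussian measure of $\mathcal G_{kl}$, and let $g_{kl}=\mathbb E[1+\|\mathbf h_{kl}\|^2\mid U,F]$. Each receiver then satisfies the channel assumptions of Lemma 2.

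A quantizer has at most $2^{B_{kl}}$ regions, so $\mathbb E\,2^{b_{kl}}\le2^{B_{kl}}$. By Jensen's inequality,
$$\mathbb E(b_{kl}-B_{kl})^+\le\mathbb E\log(1+2^{b_{kl}-B_{kl}})\le1,\qquad\mathbb E\log g_{kl}\le\log(1+M).$$
Consequently, the nonnegative variable
$$Z=\sum_{k,l}\big[(b_{kl}-B_{kl})^++\log g_{kl}\big]$$
has mean at most $2nKM$.

Call a realization of $(U,F,W_1,\dots,W_K)$ *good* if

- its conditional error probability is at most $\frac12$;
- its input satisfies $\sum_l\|\mathbf x_l\|^2\le8nP$;
- $Z\le16nKM$.

By Markov's inequality, each condition fails with probability at most $1/8$. The messages are independent of $(U,F)$, so we can fix a value of $(U,F)$ for which at least half of the message tuples are good. The input is now a deterministic function $\mathbf x(\mathbf w)$ of the tuple $\mathbf w=(w_1,\dots,w_K)$.

*Step 2: Fixing the profiles.* The $(L,\dots,L)$-box containing a good input has an index $\mathbf m\in\mathbb Z^{2Mn}$. Since $4^L\ge P$,
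$$\|\mathbf m\|^2\le16n+4Mn\le12Mn.$$
The number of such indices is at most $e^{12Mn}\big(\sum_{m\in\mathbb Z}e^{-m^2}\big)^{2Mn}=2^{O(Mn)}$.

Average decoder $k$ over the channels of the other receivers, so that it takes the form used in Section III-A. By (5), for every good $\mathbf w$ and every $k$, the pair $(w_k,\mathbf x(\mathbf w))$ is detected by receiver $k$ at some profile.

By the pigeonhole principle, there are profiles $\xi_1,\dots,\xi_K$ and a set $\mathcal S$ of good tuples with the following properties. All inputs from $\mathcal S$ lie in one $(L,\dots,L)$-box. For all $\mathbf w\in\mathcal S$, receiver $k$ detects $(w_k,\mathbf x(\mathbf w))$ at $\xi_k=(\xi_{kl})_l$. Finally,
$$\log|\mathcal S|\ge n\sum_kR_k-Kn\log(L+1)-O(Mn).\tag{15}$$

*Step 3: Revealing the messages one at a time.* In each channel use $l$, rank the receivers by increasing $\xi_{kl}$, breaking ties by index. Let $m_l$ be the value of $\xi_{kl}$ for the receiver of rank 2, and put
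$$\bar\xi_{kl}=\max(\xi_{kl},m_l).$$
This changes only the entry of rank 1, raising it to that of rank 2.

Fix an ordering $\pi$ of the receivers, the same for all channel uses. Define
$$\zeta^0=(L,\dots,L),\qquad\zeta^j=\min(\zeta^{j-1},\bar\xi_{\pi(j)}),\qquad\mathcal J_j=\{l:\zeta^j_l<\zeta^{j-1}_l\}.$$
The *$j$-th label* of $\mathbf w\in\mathcal S$ consists of $w_{\pi(1)},\dots,w_{\pi(j)}$ and the $\zeta^j$-box containing $\mathbf x(\mathbf w)$. It determines the $(j-1)$-th label. If $N_j$ is the number of $j$-th labels that occur, then $N_0=1$ and $N_K=|\mathcal S|$.

Let $k=\pi(j)$. Fix a $(j-1)$-th label, and choose one tuple for each $j$-th label that refines it. We check the hypotheses of Lemma 2 for these tuples.

- Their inputs lie in one $\zeta$-box, where $\zeta=\max(\zeta^{j-1},\xi_k)$.
- For $l\in\mathcal J_j$, we have $\xi_{kl}\le\bar\xi_{kl}=\zeta^j_l<L$.
- Two chosen tuples with the same $w_k$ have inputs in different $\zeta^j_l$-cells for some $l\in\mathcal J_j$. By nesting, these inputs also lie in different $\xi_{kl}$-cells.

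Lemma 2, applied to receiver $k$ with $\mathcal J=\mathcal J_j$, gives
$$\log\frac{N_j}{N_{j-1}}\le2\sum_l(\zeta^{j-1}_l-\xi_{kl})^++\sum_{l\in\mathcal J_j}b_{kl}+\sum_l\log g_{kl}+3n\log(L+1)+O(Mn).\tag{16}$$

For each $l$,
$$(\zeta^{j-1}_l-\xi_{kl})^+\le(\zeta^{j-1}_l-\zeta^j_l)+(\bar\xi_{kl}-\xi_{kl}).$$
Summed over $j$, the right side equals $(L-m_l)+(m_l-\min_k\xi_{kl})\le L$. Adding (16) over $j$ and using the bound on $Z$, we obtain
$$\log|\mathcal S|\le2Ln+\sum_l\ \sum_{j:\,l\in\mathcal J_j}B_{\pi(j)l}+3Kn\log(L+1)+O(KMn).\tag{17}$$

*Step 4: Averaging over the ordering.* The set $\mathcal S$ and the ranks do not depend on $\pi$, so we may average (17) over a uniformly random $\pi$.

Fix $l$. A receiver contributes its feedback length to (17) only if its value $\bar\xi_{kl}$ is strictly smaller than that of every receiver preceding it in $\pi$. For rank $i\ge2$, this requires preceding all of the ranks $1,\dots,i-1$, which has probability $1/i$. For rank 1, it requires preceding rank 2, which has probability $1/2$.

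The weights $\frac12,\frac12,\frac13,\dots,\frac1K$ are nonincreasing, and the feedback lengths in channel use $l$ are a permutation of $B_1,\dots,B_K$. By the rearrangement inequality,
$$\mathbb E_\pi\sum_{j:\,l\in\mathcal J_j}B_{\pi(j)l}\le\Gamma.\tag{18}$$

Combining (15), (17) and (18) gives
$$\sum_kR_k\le2L+\Gamma+4K\log(L+1)+O(KM).$$
Finally, $2L\le\log P+2$ and $\log(L+1)\le\log\log P+1$. $\square$

### E. Proof of Proposition 1

Let $M=2$, and keep the notation of Appendix D. For $l\in\mathcal J_j$, write $\delta_{jl}=\zeta^{j-1}_l-\zeta^j_l$. We claim that, on any subset $\mathcal J'\subseteq\mathcal J_j$, the term $b_{kl}$ in (16) can be replaced by $2\delta_{jl}$.

To see this, first specify the $\zeta^j_l$-cell for each $l\in\mathcal J'$. Since cells have four real dimensions, this takes $4\delta_{jl}$ bits. Then apply Lemma 2 with $\zeta_l=\zeta^j_l$ on $\mathcal J'$ and with $\mathcal J=\mathcal J_j\setminus\mathcal J'$. For each $l\in\mathcal J'$, the first sum in (16) decreases by $2\delta_{jl}$ and the term $b_{kl}$ disappears. This proves the claim. Hence, with equal feedback lengths, each charge $B$ in (17) can be replaced by $\min(B,2\delta_{jl})$.

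Fix $l$. Let $z_i$ be the value of $\bar\xi_{kl}$ at rank $i$, and set $z_{K+1}=L$. The $K-1$ gaps $z_{i+1}-z_i$, $2\le i\le K$, sum to at most $L$. Choose such an $i$ with $z_{i+1}-z_i\le L/(K-1)$.

Consider the event that rank $i$ precedes ranks $1,\dots,i-1$ and, if $i<K$, is itself preceded by rank $i+1$. Its probability is $\frac1{i(i+1)}$ for $i<K$ and $\frac1K$ for $i=K$. In both cases it is at least $K^{-2}$.

On this event, the estimate (18) charged rank $i$ the full $B$ bits. Its refined charge is at most $\min(B,\frac{2L}{K-1})$, because the resolution before its turn is at most $z_{i+1}$. The right side of (18) can therefore be replaced by
$$\left(H_K-\tfrac12\right)B-\frac1{K^2}\Big(B-\frac{2L}{K-1}\Big)^+.$$
Completing the argument of Appendix D, dividing by $\log P$ and letting $P\to\infty$ proves the proposition. $\square$

## References

[1] C. Hao, Y. Wu and B. Clerckx, "Rate analysis of two-receiver MISO broadcast channel with finite rate feedback: A rate-splitting approach," arXiv:1506.09023, 2015.

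[2] N. Jindal, "MIMO broadcast channels with finite-rate feedback," *IEEE Trans. Inf. Theory*, 2006.

[3] S. Yang, M. Kobayashi, D. Gesbert and X. Yi, "Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," *IEEE Trans. Inf. Theory*, 2013.

[4] R. Tandon, S. A. Jafar, S. Shamai and H. V. Poor, "On the synergistic benefits of alternating CSIT for the MISO broadcast channel," *IEEE Trans. Inf. Theory*, 2013.

[5] J. Chen and P. Elia, "Optimal DoF region of the two-user MISO-BC with general alternating CSIT," *Proc. Asilomar Conf.*, 2013.

[6] G. Caire, N. Jindal and S. Shamai, "On the required accuracy of transmitter channel state information in multiple antenna broadcast channels," *Proc. Asilomar Conf.*, 2007.

[7] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541, 2014.

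[8] H. Joudeh and B. Clerckx, "On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective," arXiv:1905.01283, 2019.

[9] E. Piovano and B. Clerckx, "Optimal DoF region of the K-user MISO BC with partial CSIT," arXiv:1703.07191, 2017.

[10] J. Chen, S. Yang and P. Elia, "On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT," arXiv:1302.0806, 2013.

[11] E. Piovano, H. Joudeh and B. Clerckx, "Overloaded multiuser MISO transmission with imperfect CSIT," arXiv:1612.00628, 2016.

[12] Y. Mao, E. Piovano and B. Clerckx, "Rate-splitting multiple access for overloaded cellular Internet of Things," arXiv:2008.01238, 2020.

[13] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012.

[14] K. J. Falconer, "Hausdorff dimension and the exceptional set of projections," *Mathematika*, vol. 29, pp. 109–115, 1982.

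[15] S. Gan, L. Guth and D. Maldague, "An exceptional set estimate for restricted projections to lines in $\mathbb R^3$," arXiv:2209.15152, 2022.

[16] A. Rényi, "Théorie des éléments saillants d'une suite d'observations," *Ann. Fac. Sci. Univ. Clermont-Ferrand*, 1962.
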